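\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main_thm}{Main Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\cl{\textnormal{cl}}
\def\scl{\textnormal{scl}}
\def\id{\textnormal{id}}

\begin{document}

\title{Commutator length and laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, by counting letters in a word, Calegari's theorem that a group with a law
has vanishing stable commutator length.
\end{abstract}

\maketitle

Let $G$ be a group, and write $[a,b]=aba^{-1}b^{-1}$. For $g\in[G,G]$, the {\em commutator length}
$\cl(g)$ is the smallest $m$ such that $g$ is a product of $m$ commutators. The sequence $\cl(g^n)$ is
subadditive, so $\cl(g^n)/n$ converges; its limit is the {\em stable commutator length} $\scl(g)$.

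A {\em law} of $G$ is a nontrivial element of a free group $F$ of finite rank that is killed by
every homomorphism $F\to G$. Solvable groups have laws, and so do groups of finite exponent.

This note gives an elementary proof of the following result.

\begin{main_thm}[Calegari \cite{Calegari_laws}]
If a group $G$ obeys a law, then $\scl$ is identically zero on $[G,G]$.
\end{main_thm}

The argument in \cite{Calegari_laws}, the only earlier one we know, has four ingredients:
Bavard duality, Bavard's formula for the defect of a quasimorphism (both from \cite{Bavard}),
the description of $\scl$ by maps of surfaces \cite{Calegari_scl}, and Scott's theorem \cite{Scott},
which lifts the law to a simple loop in a finite cover of a punctured torus. We keep Calegari's idea
that a law should improve a universal estimate by a fixed proportion, but use none of these
ingredients. Our proof works directly from the definition of $\scl$, and gives an explicit rate of
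convergence.

In any group, $(ab)^N$ is the product of $a^N$ and $N$ conjugates of $b$. In a free group on $a,b$,
it cannot be written with fewer than $N+1$ conjugates of powers of the generators; see
Ivanov--Klyachko \cite{Ivanov_Klyachko}. We do not need that lower bound, but it explains the
following lemma, which says that a law saves one factor. The count of positive and negative
syllables in the proof is the one that defines a quasimorphism of Rolli \cite{Rolli}.

\begin{lemma}\label{factor_lemma}
Suppose $G$ obeys a law. There is an integer $N\ge 2$, depending only on the law, such that for all
$a,b\in G$ one can write
$$(ab)^N=g_1\cdots g_N,\qquad g_i \text{ conjugate to } c_i,$$
where the list $c_1,\dots,c_N$ consists of powers of $a$ with product $a^N$, followed by powers of
$b$ with product $b^N$.
\end{lemma}

\begin{proof}
Let $F_2$ be free on $x,y$. Its commutator subgroup is free of infinite rank, and so contains a copy
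of $F$. Thus $G$ has a law $w\in[F_2,F_2]$. After conjugation,
$$w=x^{p_1}y^{q_1}\cdots x^{p_k}y^{q_k}$$
with $k\ge 2$ and all exponents nonzero. Substituting $x^{-1},y^{-1}$ for $x,y$ if necessary, we may
assume that at most $k$ of the $2k$ exponents are negative. We now insert powers of $x$ and $y$ into
$w$, in two steps.
\begin{enumerate}
\item[(i)] Turn each negative syllable $x^{-p}$ or $y^{-p}$ into the single letter $x$ or $y$, by
inserting $x^{p+1}$ or $y^{p+1}$ after it. This takes at most $k$ insertions, and leaves a positive
word with $2k$ syllables. Call its length $L$.
\item[(ii)] Between each two equal adjacent letters, insert the other letter. This takes $L-2k$
insertions, and leaves the word $(xy)^N$, where $N=L-k\ge 2$.
\end{enumerate}
The total number of insertions is at most $k+(L-2k)=N$.

Since $ucv=(uv)(v^{-1}cv)$, inserting $c$ into a word multiplies it on the right by a conjugate of
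$c$. So, allowing trivial factors, $(xy)^N$ is $w$ times a product of $N$ conjugates of powers of $x$
and $y$. Using $gh=h(h^{-1}gh)$, put the conjugates of powers of $x$ first. Abelianizing shows that
the exponents of these powers of $x$ sum to $N$, and likewise for $y$. Finally substitute $a,b$ for
$x,y$, which kills $w$.
\end{proof}

The theorem follows from the lemma and one inequality, applied twice.

\begin{proof}[Proof of the Main Theorem]
Put $d(u,v)=\cl(u^{-1}v)$, taken to be $\infty$ if $u^{-1}v\notin[G,G]$. Inverses and conjugates of
commutators are commutators, so $d$ is a bi-invariant metric on $G$ with values in $[0,\infty]$.
Conjugate elements are at distance at most $1$. Define
$$f(n)=\sup_{a,b\in G} d\bigl((ab)^n,\,a^nb^n\bigr),$$
so that $f(1)=0$. Suppose $m\ge2$ and $g_i$ is conjugate to $c_i$ for $1\le i\le m$. Splitting off
one factor at a time takes $(g_1\cdots g_m)^n$ to $g_1^n\cdots g_m^n$ in $m-1$ steps, each of length at most
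$f(n)$. Replacing each $g_i^n$ by its conjugate $c_i^n$ takes $m$ further steps, each of length at
most $1$. Therefore
\begin{equation}\label{basic}
d\bigl((g_1\cdots g_m)^n,\,c_1^n\cdots c_m^n\bigr)\le (m-1)f(n)+m.
\end{equation}

First apply \eqref{basic} to the factorization in Lemma~\ref{factor_lemma}. It compares
$(ab)^{Nn}$ with $a^{Nn}b^{Nn}$, and taking the supremum over $a,b$ gives
$$f(Nn)\le (N-1)f(n)+N.$$
By induction from $f(1)=0$, we get $f(N^j)\le Nj(N-1)^{j-1}$. Hence $f(N^j)/N^j\to 0$.

Now let $g=[a_1,b_1]\cdots[a_s,b_s]$. This is a product of $2s$ conjugates of the elements
$a_1,a_1^{-1},\dots,a_s,a_s^{-1}$, whose $n$th powers multiply to $\id$. So \eqref{basic} gives
\begin{equation}\label{power}
\cl(g^n)\le (2s-1)f(n)+2s.
\end{equation}
Dividing by $n=N^j$ and letting $j\to\infty$, we obtain $\scl(g)=0$.
\end{proof}

Commutator length is commonly viewed as a bi-invariant metric (see e.g.\ \cite{Gal_Kedra}), and
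the comparison of $(ab)^n$ with $a^nb^n$ is classical. In an arbitrary group one has $f(n)\le n/2+1$;
see \cite{Bavard} or \cite{Bereznyuk_Klyachko}, Lem.~1. The role of the law is to make $f$ grow
more slowly than this.

\begin{remark}
The dual form of the theorem is immediate from Lemma~\ref{factor_lemma}. Let $\phi:G\to\R$ be a
homogeneous quasimorphism: that is, $\phi(g^n)=n\phi(g)$ for all integers $n$, and
$D=\sup_{a,b}|\phi(ab)-\phi(a)-\phi(b)|$ is finite. Such a function is constant on conjugacy
classes, so
$$N\,|\phi(ab)-\phi(a)-\phi(b)|=\Bigl|\phi(g_1\cdots g_N)-\sum_i\phi(g_i)\Bigr|\le (N-1)D.$$
Thus $ND\le(N-1)D$, and $\phi$ is a homomorphism.
\end{remark}

\begin{remark}
Fix $\theta$ with $\log(N-1)/\log N<\theta<1$. By \eqref{power} and the bound on $f(N^j)$, there is a
constant $C_0=C_0(N,\theta)$ with $\cl(g^{N^j})\le C_0\,\cl(g)N^{j\theta}$ for all $j\ge0$. Writing $n$ in
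base $N$ and summing a geometric series, we find
$$\cl(g^n)\le C\,\cl(g)\,n^\theta$$
for all $n\ge1$ and $g\in[G,G]$. Both $\theta<1$ and $C$ can be chosen to depend only on the law.
\end{remark}

\end{document}
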